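\documentclass[floatfix]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{{\left\langle#1\right\rangle}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\To}{T_{\text{o}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal searches for gravitational waves from known pulsars of unknown orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the orientation of a known pulsar is given, the $\G$-statistic is the optimal statistic for detecting its gravitational waves. We determine what can be achieved when the orientation is unknown. For every amplitude, false alarm probability $\alpha$ and nondegenerate antenna pattern, we find the unique test that maximizes the detection probability of the least favourable orientation. It strictly improves on the $\F$-statistic in this respect, and it gives optimal upper limits valid for all orientations. We then compute the cost of the unknown orientation as $\alpha\to0$. In the guaranteed sensitivity it is only $-\ln(1-\eps)-\eps$ in squared signal-to-noise ratio, where $\eps<1$ is the ratio of the eigenvalues of the antenna-pattern matrix, and a closed-form statistic attains this value. The $\F$-statistic and the Bayesian $\B$-statistic lose at least $2\ln\ln(1/\alpha)-O(1)$. In the population-averaged sensitivity they suffer the same loss, and exactly half of it can be recovered. A single explicit test reaches both optima up to bounded terms.
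\end{abstract}

\maketitle

\section{Introduction}

We consider the search for a continuous gravitational wave whose phase evolution is known from observations of the pulsar. Four parameters remain: the amplitude $h_0$, the initial phase $\phi_0$, and the orientation angles $\iota$ and $\psi$. Jaranowski and Kr\'olak \cite{JK10} showed that for known $\iota$ and $\psi$ their $\G$-statistic gives a test that is uniformly most powerful with respect to $h_0$. For unknown angles they used the $\F$-statistic of \cite{JKS98}, which lacks this property.

The main alternative to $\F$ is the $\B$-statistic of Prix and Krishnan \cite{PK09}. It is the Bayes factor for an isotropic orientation and a flat prior on $h_0$, and analytic forms of it were found in \cite{W14,BW19}. A statistic for short observations was given in \cite{CP22}. Prix \cite{P24} derived a weak-signal Bayes factor, which we call $\W$ and which is equivalent to the original 5-vector statistic \cite{A10}. A Bayes factor is optimal on average over its own prior \cite{S08}. Searches, however, are judged by the amplitude $h_0$ that they detect with a given probability, either for the worst orientation or on average over orientations \cite{R23}. Bero and Whelan \cite{BW19} noted that $\B$ need not be optimal at fixed $h_0$. To our knowledge, neither the optimal worst-case test nor the distance of $\F$ and $\B$ from either optimum has been determined.

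In Sec.\ 2 we derive the test with the best guaranteed detection probability, at any signal-to-noise ratio (SNR), and the associated upper limit. In Sec.\ 3 we obtain the sharp asymptotics of the best guaranteed sensitivity and a closed-form statistic that attains it. In Sec.\ 4 we treat the population-averaged sensitivity and combine the tests. The asymptotic results are proved in Appendices A and B.

\section{Using the $\M$ statistic to search for pulsars of unknown orientation}

We adopt the model of \cite{JKS98,JK10}. The signal is $\sum_{k=1}^4A_kh_k(t)$, with $h_1=a\cos\phi$, $h_2=b\cos\phi$, $h_3=a\sin\phi$, $h_4=b\sin\phi$, where the modulation functions $a$, $b$ and the phase $\phi$ are known. The noise is Gaussian with known spectral density $S_0$. As usual we neglect time averages $\av{\cdot}$ of terms that oscillate at twice the signal frequency. Let $\chi:=\cos\iota$, let $R(\cdot)$ be the plane rotation matrix, and let $\To$ be the observation time. We arrange the amplitudes and the data $x$ into matrices,
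\be
\mathbf A:=\begin{pmatrix}A_1&A_3\\A_2&A_4\end{pmatrix}
=\frac{h_0}{2}R(2\psi)\diag(1+\chi^2,2\chi)R(\phi_0),
\qquad
\mathbf x:=\frac{2\To}{S_0}\begin{pmatrix}\av{xh_1}&\av{xh_3}\\ \av{xh_2}&\av{xh_4}\end{pmatrix}.
\ee
The log likelihood ratio is then
\be
\tr(\mathbf A\tp\mathbf x)-\tfrac12\tr(\mathbf A\tp\Gamma\mathbf A),
\qquad
\Gamma:=\frac{\To}{S_0}\begin{pmatrix}\av{a^2}&\av{ab}\\ \av{ab}&\av{b^2}\end{pmatrix}.
\ee
For a network of detectors in the long-wavelength limit one sums $\mathbf x$ and $\Gamma$ over the detectors.

We assume that $\Gamma$ is nonsingular and rotate the polarization basis so that $\Gamma=\diag(\lambda_1,\lambda_2)$ with $0<\lambda_1\le\lambda_2$. Let $\theta$ (modulo $\pi$) be the angle $2\psi$ in this basis, and define
\be
\eps:=\lambda_1/\lambda_2,\qquad E:=\diag(1,\sqrt\eps),\qquad r:=\tfrac12\sqrt{\lambda_1}\,h_0 .
\ee
The matrix $z:=\Gamma^{-1/2}\mathbf x$ is a sufficient statistic, and
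\be
\label{model}
z=\mu+n,\qquad \mu=rE^{-1}R(\theta)\diag(1+\chi^2,2\chi)R(\phi_0),
\ee
where $n$ has four independent standard normal entries. We write $\|\cdot\|$ for the Euclidean norm on $2\times2$ matrices, and $\sigma_1\ge\sigma_2$ for singular values. The SNR is $\rho=\|\mu\|=rg(\chi,\theta)$, where
\be
\label{gdef}
g^2=(1+\chi^2)^2\Big(\cos^2\theta+\frac{\sin^2\theta}{\eps}\Big)
+4\chi^2\Big(\sin^2\theta+\frac{\cos^2\theta}{\eps}\Big)\ge1 .
\ee
Thus the rescaled amplitude $r$ is the SNR of the weakest orientation, $\chi=\theta=0$.

In this notation $2\F=\|z\|^2$ and $\W=\eps|z_1|^2+|z_2|^2$, where $z_1$, $z_2$ are the rows of $z$. As $\phi_0$ varies, $\mu$ describes a circle, and $2\G_{\chi,\theta}$ is the squared length of the projection of $z$ on the plane of that circle. The likelihood ratio averaged over $\phi_0$ equals $e^{-\rho^2/2}I_0\big(\rho\sqrt{2\G_{\chi,\theta}}\big)$ \cite{JK10}. A test has \emph{level} $\alpha$ if its false alarm probability is at most $\alpha$.

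We first eliminate the inclination. The argument adapts the one used for the multivariate analysis of variance in \cite{DAM64}.

\begin{lemma}
Let $K$ be a closed convex set of $2\times2$ matrices with $KO=K$ for every orthogonal matrix $O$. Then $P(z\in K)$ is independent of $\phi_0$ and of the sign of $\chi$, and it is nonincreasing in $r$ and in $|\chi|$.
\end{lemma}

\emph{Proof.} Right multiplication by $O$ preserves both $K$ and the law of $n$. So $\phi_0$ drops out, and $P\big(E^{-1}R(\theta)\diag(d_1,d_2)+n\in K\big)$ is even in each $d_i$. This function is log-concave, because a convolution of log-concave functions is log-concave \cite{Pre73}. It is therefore nonincreasing in each $|d_i|$. Finally, $d_1=r(1+\chi^2)$ and $d_2=2r\chi$. $\square$

Suppose we know only that $\chi_0\le|\chi|\le\chi_1$ and $\theta\in\Theta$, where $0\le\chi_0<1$ and $\Theta$ is closed and nonempty. This includes X-ray measurements of the angles, which have errors and leave the sense of rotation open \cite{J15}. For a completely unknown orientation, $\chi_0=0$, $\chi_1=1$ and $\Theta$ is the whole circle. Given a probability measure $\nu$ on $\Theta$, we define
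\be
\label{Mdef}
\M(z):=\frac12\sum_\pm\int e^{-\rho^2/2}I_0\Big(\rho\sqrt{2\G_{\pm\chi_0,\theta}}\Big)\,\nu(\md\theta),
\qquad \rho=rg(\chi_0,\theta).
\ee

\begin{theorem}
For every $0<\alpha<1$ and $r>0$ there is a measure $\nu$ for which the test $\M>\M_0$ with false alarm probability $\alpha$ has the following property. Among all tests of level $\alpha$, it maximizes the smallest detection probability over the allowed orientations, all phases, and all amplitudes at least $r$. Up to null sets it is the only such test.

If $\eps<1$, then $\nu$ has finite support, so $\M$ involves finitely many $\G$-statistics. If $\eps=1$ and the orientation is completely unknown, then
\be
\label{Miso}
\M=e^{-r^2/2}\,I_0\Big(r\,\frac{\sigma_1(z)+\sigma_2(z)}2\Big)\,I_0\Big(r\,\frac{\sigma_1(z)-\sigma_2(z)}2\Big).
\ee
\end{theorem}

\emph{Proof.} We use the method of least favourable distributions \cite{LR05}. Let $Q_\theta$ be the law of $z$ at amplitude $r$ when $\phi_0$ is uniform and $\chi=\pm\chi_0$ with equal probabilities. The randomized tests $\xi$ of level $\alpha$ form a convex weak$^*$ compact set, and the measures $\nu$ form a convex weakly compact set. The payoff $\int Q_\theta(\xi)\,\nu(\md\theta)$ is affine and continuous in each argument. By the minimax theorem \cite{Sion} it has a saddle point $(\xi,\nu)$, with some value $V$.

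The test $\xi$ is most powerful against the mixture $\int Q_\theta\,\nu(\md\theta)$, whose likelihood ratio is $\M$. Since $\M$ is analytic and not constant, its level sets are null. By the Neyman--Pearson lemma, $\xi$ is the test $\M>\M_0$, and any other test of level $\alpha$ has power below $V$ against the mixture. Such a test detects some allowed signal with probability below $V$.

On the other hand, $Q_\theta(\xi)\ge V$ on $\Theta$, with equality on the support of $\nu$. The function $\M$ is a mixture of exponentials of linear forms, and it is invariant under $z\mapsto zO$. Hence Lemma 1 applies to $K=\{\M\le\M_0\}$, and every allowed signal of amplitude at least $r$ is detected with probability at least $V$.

Now let $\eps<1$ and suppose that the support of $\nu$ is infinite. The signals in the mixture span the space of matrices and are symmetric under $\mu\mapsto-\mu$, so $K$ is bounded. Let $\mu_\theta$ be the signal with $\chi=\chi_0$ and $\phi_0=0$. The false dismissal probability
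\be
m(\theta)=(2\pi)^{-2}\,e^{-\tr(\mu_\theta\tp\mu_\theta)/2}\int_K e^{\tr(\mu_\theta\tp z)-\|z\|^2/2}\,\md^4z
\ee
is an entire function of $\theta$. It equals $1-V>0$ on a set with an accumulation point, so it is constant. But for $\theta=\pi/2+iy$ the entries of $\mu_\theta$ are $O(e^{|y|})$, while Eq.\ \eqref{gdef} gives
\be
\tr(\mu_\theta\tp\mu_\theta)=\text{const}+\tfrac12r^2(\eps^{-1}-1)(1-\chi_0^2)^2\cosh2y .
\ee
Therefore $m\to0$ as $y\to\infty$, which is a contradiction.

For $\eps=1$ and unknown orientation, the uniform $\nu$ makes the detection probability independent of $\theta$, so it gives a saddle point. Let $e$ and $f$ be uniform unit vectors, with angles $\gamma$ and $\gamma'$ in the singular frames of $z$. Then $e\tp zf=\frac12(\sigma_1+\sigma_2)\cos(\gamma-\gamma')+\frac12(\sigma_1-\sigma_2)\cos(\gamma+\gamma')$. Averaging $\exp(re\tp zf-r^2/2)$ gives Eq.\ \eqref{Miso}. This is the factorization into circular polarizations found for $\B$ in \cite{W14}. $\square$

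The analyticity argument for finite support goes back to Smith's work on channel capacity \cite{Smith}. We have no closed form for the nodes and weights when $\eps<1$. They are characterized by the saddle-point condition: the detection probability at $|\chi|=\chi_0$ must attain its minimum over $\Theta$ at every node. If $\chi_0=0$ and $\Theta$ is one point, the $\M$ test is the $\G$ test.

From now on the orientation is completely unknown, and we fix a detection probability $p>\alpha$. The \emph{guaranteed sensitivity} of a test is the infimum of the amplitudes $r$ at which it detects every orientation and phase with probability at least $p$. We denote it by $r_\F$, $r_\B$, and so on, for tests with false alarm probability $\alpha$. We write $r_*$ for its minimum over all tests of level $\alpha$, and $r_\G$ for its value when the orientation is given and $\G$ is used. The value $V$ is continuous and nondecreasing in $r$. So $r_*$ is attained by the $\M$ test designed for $r=r_*$, and $V(r_*)=p$. We always have
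\be
\label{strict}
r_\G\le r_*<r_\F .
\ee

The first inequality is the optimality of $\G$ at the weakest orientation. For the second it suffices to show that the $\F$ test is never the test of Theorem 1. If $\eps<1$, the detection probability of $\F$ is smallest only at $\theta=0$. Then $\nu$ would be concentrated there, and $\M$ would give the $\G$ test instead. If $\eps=1$, the function \eqref{Miso} is not constant on any sphere, because $\ln I_0(\sqrt y)$ is strictly concave in $y$. This concavity follows from the product formula $I_0(\sqrt y)=\prod_k(1+y/j_k^2)$, where $j_k$ are the positive zeros of $J_0$.

The lower end of \eqref{strict} is approached as $\eps\to0$. To see this, apply the tests on $|z_1|$ and $|z_2|$ at levels $\alpha-\eta$ and $\eta$, and claim a detection if either does. By Lemma 1 we may take $\chi=0$. Then either the first row has SNR at least $r(1-\sqrt\eps)^{1/2}$, or the second has SNR at least $r\eps^{-1/4}$. Now let $\eps\to0$ and then $\eta\to0$. For example, at $\alpha=0.01$ and $p=0.9$ the noncentral $\chi^2$ tables \cite{PH72} give $r_\G^2=17.43$ and $r_\F^2=20.74$. The guaranteed $h_0$ is then lowered by up to $8.3\%$, and no test can lower it by more.

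Theorem 1 also gives the best strict upper limits, the kind reported by PowerFlux searches \cite{D13,R23}. We call $U$ an upper limit with confidence $p$ if $P(U\ge r)\ge p$ for every signal, where $r$ is the amplitude of that signal.

\begin{corollary}
The smallest $(1-\alpha)$-quantile that such an upper limit can have in pure noise is $r_*$. In particular, the smallest median is the value of $r_*$ at $\alpha=1/2$.
\end{corollary}

\emph{Proof.} Suppose that in pure noise $U\le r'<r_*$ with probability at least $1-\alpha$. Then the test $U>r'$ has level $\alpha$ and guaranteed sensitivity at most $r'$, which is impossible.

Conversely, take $\M$ designed for $r_*$. Let $F_r(c)$ be the maximum of $P(\M\le c)$ over signals of amplitude $r$. By Lemma 1 it is nonincreasing in $r$. Put $U:=\inf\{r:F_r(\M(z))\le1-p\}$. If $U$ is below the true amplitude, then the true distribution function of $\M$ at the observed value is at most $1-p$. This has probability at most $1-p$. Finally, $\M(z)\le\M_0$ implies $U\le r_*$, and this event has probability $1-\alpha$ in pure noise. $\square$

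\section{The guaranteed sensitivity}

The statistic $\M$ depends on a design amplitude. For small $\alpha$ it can be replaced by one that does not. Let $\hat{\mathbf A}=\Gamma^{-1}\mathbf x$ be the maximum-likelihood estimator, and define
\be
\label{Sdef}
\cS:=\sigma_1(Ez)=\frac{\sqrt{\lambda_1}}2\Big(\sqrt{(\hat A_1+\hat A_4)^2+(\hat A_2-\hat A_3)^2}
+\sqrt{(\hat A_1-\hat A_4)^2+(\hat A_2+\hat A_3)^2}\Big).
\ee
Up to a constant this is the estimated major semi-axis $h_0(1+\chi^2)/2$ of the polarization ellipse. It is a largest-root statistic in the sense of Roy \cite{Roy}, but it is formed from the unwhitened amplitudes. Its exact false alarm probability is given in Eq.\ \eqref{pfa}. We put
\be
L:=\ln\frac1\alpha,\qquad J(y):=e^{-y}I_0(y),\qquad H:=\sqrt{\pi L}\;J\Big(\frac{(1-\eps)L}2\Big).
\ee

\begin{theorem}
Fix $1/2<p<1$ and let $\alpha\to0$. Uniformly in $0<\eps\le1$,
\begin{align}
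r_*^2&=r_\G^2+2\ln H-\eps+o(1),\label{main}\\
r_\cS^2&=r_*^2+o(1),\\
r_\F^2&=r_\G^2+2\ln L-2+o(1).
\end{align}
For fixed $\eps$ we also have $r_\B^2\ge r_\F^2-O(1)$ and $\liminf r_\W^2/r_*^2\ge1/\eps$.
\end{theorem}

Since $J(y)\sim(2\pi y)^{-1/2}$ for large $y$, Eq.\ \eqref{main} gives
\be
r_*^2-r_\G^2=
\begin{cases}
-\ln(1-\eps)-\eps+o(1)&\text{for fixed }\eps<1,\\
\ln(\pi L)-1+o(1)&\text{for }\eps=1.
\end{cases}
\ee
For $\eps<1$ the cost of the unknown orientation therefore stays bounded, whereas the cost paid by $\F$ and $\B$ diverges. The antenna pattern used in \cite{PK09} has $\eps\approx0.65$, for which the limit is $0.40$. The reason is that only orientations close to the weakest one are hard to detect, while $\F$ and $\B$ spread their false alarms over all directions of $z$. Even for $\eps=1$ their loss is twice the necessary one, to leading order.

\section{The population-averaged sensitivity}

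Let now $\chi$, $\theta$ and $\phi_0$ be independent and uniform, at a common amplitude $r$. The \emph{averaged sensitivity} $\bar r$ of a test is the infimum of the amplitudes at which its mean detection probability reaches $p$. The optimum $\bar r_*$ is attained by the Bayes factor at that fixed amplitude \cite{S08}. We determine its size and compare it with $\F$ and $\B$.

Let $\Psi(y)$ be the fraction of orientations with $g>y$, and define $g_p$ by $\Psi(g_p)=p$. The maximum-likelihood estimator of $g$ is explicit:
\be
\hat g=\frac{2\sqrt{2\F}}{\sigma_1(Ez)+\sqrt{\sigma_1(Ez)^2-\sigma_2(Ez)^2}} .
\ee
The $\cT$ test claims a detection when
\be
\label{Tdef}
2\F>\tau^2+\min\big(\tau|\hat g-g_p|,\;2\ln L\big),
\ee
where $\tau$ is fixed by the false alarm probability. Its threshold is lowest for the orientations that are only just detectable.

\begin{theorem}
Fix $\eps$ and $0<p<1$ with $g_p\ne\eps^{-1/2}$, which excludes at most one value of $p$. As $\alpha\to0$,
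\begin{align}
g_p^2\,\bar r_\G^2&=2L+O(1),\\
g_p^2\,\bar r_*^2&=2L+\ln L+O(1),\qquad \bar r_\cT^2=\bar r_*^2+O(1),\\
g_p^2\,\bar r_\F^2&=2L+2\ln L+O(1),\qquad \bar r_\B^2\ge\bar r_\F^2-O(1).
\end{align}
\end{theorem}

So $\B$ does not remove the divergent loss of $\F$, although it is built from the correct distribution of orientations. The $\cT$ test removes half of that loss, and no test removes more.

Used alone, the $\cS$ and $\cT$ tests give up sensitivity to favourably oriented sources. This can be avoided at a bounded cost. Replacing $\alpha$ by $\alpha/3$ adds $\ln3$ to $L$, so the two theorems imply the following.

\begin{corollary}
Under the assumptions of Theorems 2 and 3, run the $\cS$, $\cT$ and $\F$ tests at level $\alpha/3$ each, and claim a detection if any of them does. This test has level $\alpha$. Its squared guaranteed and averaged sensitivities are both within $O(1)$ of the optimum, so both improve on $\F$ and on $\B$ by amounts that diverge as $\alpha\to0$. For each individual orientation, the squared SNR that it needs exceeds that needed by $\F$ by at most $2\ln3+o(1)$.
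\end{corollary}

These gains are of second order: as fractions of $h_0$ they scale as $(\ln L)/L$. We have not evaluated the remainders at particular values of $\alpha$. The results that hold at every $\alpha$ are those of Sec.\ 2.

\appendix

\section{Proof of Theorem 2}

Let $\Phi$ be the standard normal distribution function, $q:=\Phi^{-1}(p)>0$ and $t:=\sqrt{2L}$. We write amplitudes as
\be
r=t+q+d/t,\qquad d=O(\ln L),
\ee
so that $r^2=(t+q)^2+2d+o(1)$. By Lemma 1 and Theorem 1, all the detection probabilities considered here are monotone in $r$. It therefore suffices to find the critical value of $d$ in each case.

For uniformity it suffices to consider sequences along which $\eps$ has a limit $\eps_\infty\in[0,1]$. Then $H\to(1-\eps_\infty)^{-1/2}$ if $\eps_\infty<1$, and $H\to\infty$ otherwise. In both cases $H\le\sqrt{\pi L}$. We discard the event $\|n\|>\ln r$, whose probability decays faster than any power of $r$.

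We use two elementary facts. First, let $Z=\rho\,ef\tp+Y$ with unit vectors $e$, $f$, with $\rho=r+O(1)$ and $\|Y\|\le\ln r$. Take the components of $Y$ in the frames $(e,e^\perp)$ and $(f,f^\perp)$. The formula for $\sigma_1$ in Eq.\ \eqref{Sdef} gives
\be
\label{pert}
\sigma_1(Z)=\rho+Y_{11}+\frac{Y_{12}^2+Y_{21}^2}{2r}+O\Big(\frac{\ln^3r}{r^2}\Big).
\ee
Also $\sigma_2(Z)=O(\ln r)$, and diagonalizing $ZZ\tp$ shows that the leading left singular vector makes the angle $Y_{21}/r+O(r^{-2}\ln^2r)$ with $e$. Second, if a random variable $D$ has $\mathsf ED^2=o(r)$, Taylor's formula gives $\mathsf E\,\Phi(w+D/r)=\Phi(w+\mathsf ED/r)+o(1/r)$.

\subsection{The $\G$ and $\F$ statistics}

The length of a Gaussian $k$-vector with unit covariance and mean of length $r$ is $r+N+D/r+o(1/r)$. Here $N$ is standard normal, and $2D$ is an independent $\chi^2$ variable with $k-1$ degrees of freedom. The length exceeds $\tau$ with probability $\Phi\big(r-\tau+(k-1)/(2r)\big)+o(1/r)$. For $\G$ we have $k=2$ and $\tau=t$. For $\F$ we have $k=4$ and $(1+\tau_\F^2/2)e^{-\tau_\F^2/2}=\alpha$, so $\tau_\F^2=2L+2\ln L+o(1)$. Hence
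\be
d_\G=-\tfrac12+o(1),\qquad d_\F=\ln L-\tfrac32+o(1).
\ee
With $d_0:=\ln H-(1+\eps)/2$, the first three claims follow once we show that $d_\cS\le d_0+o(1)$ and $d_*\ge d_0-o(1)$.

\subsection{The false alarm probability of $\cS$}

Treat the rows $z_i$ as column vectors. Then $\cS\le\tau$ exactly when $\tau^2I-z_1z_1\tp-\eps z_2z_2\tp$ is positive semidefinite. Put $v:=|z_2|^2/2$ and $u:=2\eps v/\tau^2$, and let $\gamma$ be the angle between $z_1$ and $z_2$. If $u>1$, then $\cS>\tau$. If $u<1$, then $\cS>\tau$ exactly when $|z_1|^2>\tau^2(1-u)/(1-u\sin^2\gamma)$. In pure noise $v$ and $|z_1|^2/2$ are unit exponential, $\gamma$ is uniform, and all three are independent. Thus
\be
\label{pfa}
P_0(\cS>\tau)=e^{-\tau^2/2\eps}+\int_0^{\tau^2/2\eps}\md v\int_0^\pi\frac{\md\gamma}\pi
\exp\Big(-v-\frac{\tau^2(1-u)}{2(1-u\sin^2\gamma)}\Big).
\ee
Using $(1-u\sin^2\gamma)^{-1}\ge1+u\sin^2\gamma$, we get
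\be
\label{pfa2}
e^{\tau^2/2}P_0(\cS>\tau)\le e^{-(1-\eps)\tau^2/2\eps}
+\int_0^{\tau^2/2\eps}e^{-(1-\eps)v}J\Big(\frac{\eps v(1-u)}2\Big)\md v .
\ee

Let $\tau/t\to1$. If $\eps_\infty<1$, dominated convergence shows that the right-hand side tends to
\be
\int_0^\infty e^{-(1-\eps_\infty)v}J(\eps_\infty v/2)\,\md v=(1-\eps_\infty)^{-1/2}.
\ee
If $\eps_\infty=1$, fix $\eta>0$. The bound $J(y)\le(1+\eta)(2\pi y)^{-1/2}$ applies outside a set of $v$ of bounded length. So the right-hand side of \eqref{pfa2} is at most
\be
O(1)+\frac{(1+\eta)\tau}{\eps\sqrt{2\pi}}\int_0^1\frac{e^{-(1-\eps)\tau^2u/2}}{\sqrt{u(1-u)}}\,\md u
=O(1)+\frac{1+\eta}\eps\sqrt{\frac\pi2}\;\tau J\Big(\frac{(1-\eps)\tau^2}4\Big).
\ee
In both cases $P_0(\cS>\tau)\le(1+o(1))He^{-\tau^2/2}$. A threshold $\tau=t+(\ln H+o(1))/t$ therefore has level $\alpha$.

\subsection{The detection probability of $\cS$}

By Lemma 1 we may take $\chi=0$. Then $Ez=r\,ef\tp+Y$, with $e=(\cos\theta,\sin\theta)$ and $Y=En$. Put $s^2:=\cos^2\theta+\eps\sin^2\theta\le1$. The covariance matrix of a column of $Y$ has determinant $\eps$, so
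\be
Y_{11}=sN,\qquad Y_{21}=\kappa N+X,\qquad |\kappa|\le1 .
\ee
Here $N$, $X$ and $Y_{12}$ are independent centred normal variables with variances $1$, $\eps/s^2$ and $s^2$. Note that $r-\tau\to q$.

If $s\le1/2$, then $\cS\ge r+sN$ exceeds $\tau$ with probability at least $\Phi(2q)-o(1)>p$. If $s>1/2$, Eq.\ \eqref{pert} gives
\be
\cS\ge r+\Big(s+\frac{\kappa X}r\Big)N+\frac{Y_{12}^2+X^2}{2r}-o(1/r).
\ee
We condition on $X$ and $Y_{12}$, expand in $1/r$, and use $\mathsf EX=0$. This yields
\be
P(\cS>\tau)\ge\Phi\bigg(\frac1s\Big[r-\tau+\frac{s^2+\eps/s^2}{2r}\Big]\bigg)-o(1/r)
\ge\Phi\Big(r-\tau+\frac{1+\eps}{2r}\Big)-o(1/r).
\ee
The last step uses $1/s\ge1+(1-s^2)/2$, $\eps/s^2\ge\eps$, and $r-\tau\ge1/r$. Hence $d_\cS\le d_0+o(1)$.

\subsection{A bound for all tests}

We consider the linearly polarized signals of amplitude $r$,
\be
\mu=\rho_\omega e_\omega f\tp,\qquad e_\omega=(\cos\omega,\sin\omega),\qquad
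\rho_\omega^2=\frac{r^2}{1-(1-\eps)\sin^2\omega}.
\ee
Let $f$ be uniform. Give $\omega\in[-\pi/2,\pi/2]$ the density proportional to $\exp(-\frac12k\sin^2\omega)$ with $k:=(1-\eps)r^2/\eps$, restricted to $k\sin^2\omega\le\ln^2r$. Its normalizing constant is $(1-o(1))\pi J(k/4)$, since the removed part is at most $e^{-(\ln r)^2/4}\pi J(k/8)$. On the support we have $(1-\eps)r^2\sin^2\omega\le\ln^2r$, and so
\be
\label{rhoom}
\rho_\omega=r+\tfrac12(1-\eps)r\sin^2\omega+O(r^{-3}\ln^4r).
\ee
Let $Q$ be the resulting law of $z$. Its likelihood ratio $\Lambda$ is the average over $\omega'$ of $e^{-\rho_{\omega'}^2/2}I_0\big(\rho_{\omega'}|e_{\omega'}\tp z|\big)$.

Let $z$ be drawn from $Q$. Write $\sigma_i=\sigma_i(z)$, and let $\hat\omega$ be the angle of the leading left singular vector of $z$. Then $\sigma_1=r+O(\ln r)$ and
\be
|e_{\omega'}\tp z|^2=\sigma_1^2-(\sigma_1^2-\sigma_2^2)\sin^2(\omega'-\hat\omega).
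\ee
The concavity of $\ln I_0(\sqrt y)$ gives, for $0\le y\le y_0$,
\be
\label{tangent}
I_0(y)\le I_0(y_0)\exp\Big(-\frac{y_0^2-y^2}{2y_0}\,\frac{I_1(y_0)}{I_0(y_0)}\Big),
\qquad \frac{I_1(y_0)}{I_0(y_0)}=1-O(1/y_0).
\ee
We apply this with $y_0=\rho_{\omega'}\sigma_1$. Put $m:=r^2-Cr\ln r$ with a large constant $C$. Uniformly on the support,
\be
e^{-\rho_{\omega'}^2/2}I_0\big(\rho_{\omega'}|e_{\omega'}\tp z|\big)
\le\frac{1+o(1)}{\sqrt{2\pi}\,r}\,e^{r\sigma_1-r^2/2}\,e^{-\frac12m\sin^2(\omega'-\hat\omega)} .
\ee

The integral over all $\omega'$ can now be done exactly. We bound the result by \eqref{tangent} with $y_0=(k+m)/4$, using $km/(k+m)=(1-\eps)r^2\big(1+O(r^{-1}\ln r)\big)$:
\begin{align}
\int\frac{\md\omega'}\pi\,e^{-\frac12k\sin^2\omega'-\frac12m\sin^2(\omega'-\hat\omega)}
&=e^{-(k+m)/4}I_0\big(\tfrac14|k+me^{2i\hat\omega}|\big)\nonumber\\
&\le J\Big(\frac{k+m}4\Big)\exp\Big(-\tfrac12(1-\eps)r^2\sin^2\hat\omega\,\big(1-O(r^{-1}\ln r)\big)\Big).
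\end{align}
Moreover $J\big((k+m)/4\big)\sim\sqrt{2\eps/\pi}/r$. Checking the cases $\eps_\infty<1$ and $\eps_\infty=1$ separately gives $J\big((k+m)/4\big)/J(k/4)\sim1/H$.

Let $N$, $N_2$, $N_3$ be the components $n_{11}$, $n_{12}$, $n_{21}$ in the frames of the true signal. Equations \eqref{pert} and \eqref{rhoom}, and the expansion of $\hat\omega$, give
\begin{align}
r\sigma_1-\tfrac12r^2&=\tfrac12r^2+\tfrac12(1-\eps)r^2\sin^2\omega+rN+\tfrac12(N_2^2+N_3^2)+o(1),\\
(1-\eps)r^2\sin^2\hat\omega&=(1-\eps)\big(r^2\sin^2\omega+2rN_3\sin\omega\cos\omega+N_3^2\big)+o(1).
\end{align}
The second quantity is $O(\ln^2r)$. Collecting terms, we obtain
\be
\label{llr}
\ln\Lambda\le\tfrac12r^2+rN+D-\ln\big(\sqrt{2\pi}\,rH\big)+o(1),
\qquad
D:=\tfrac12(N_2^2+\eps N_3^2)-(1-\eps)rN_3\sin\omega\cos\omega .
\ee
The variable $D$ is independent of $N$, with $\mathsf ED=(1+\eps)/2$ and $\mathsf ED^2=O(\ln^2r)$.

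For any test $\xi$ of level $\alpha$ and any $b>0$, the inequality $\xi\Lambda\le b\xi+(\Lambda-b)_+$ gives
\be
Q(\xi)\le b\alpha+\mathsf E_Q(1-b/\Lambda)_+ .
\ee
We choose $b=\Phi'(q)/(r\alpha)$. Since $\frac12r^2-L+\frac12q^2=rq+d+o(1)$, Eq.\ \eqref{llr} becomes
\be
\ln(\Lambda/b)\le r(N+w),\qquad w=q+\frac{d-\ln H+D+o(1)}r .
\ee
Uniformly in $w$, the average of $(1-e^{-r(N+w)})_+$ over $N$ is $\Phi(w)-\Phi'(w)/r+O(r^{-2})$. After averaging over $D$, the term $-\Phi'(w)/r$ cancels $b\alpha$ up to $o(1/r)$. Therefore
\be
Q(\xi)\le p+\Phi'(q)\,\frac{d-d_0}r+o(1/r).
\ee
If $d\le d_0-\eta$ with fixed $\eta>0$, every test thus detects some signal of amplitude $r$ with probability below $p$. Hence $d_*\ge d_0-o(1)$.

\subsection{The $\B$ and $\W$ statistics}

Here $\eps$ is fixed, and $c$, $C$ denote positive constants. The Jacobian of the map \eqref{model} is proportional to $r^3(1-\chi^2)^3$ \cite{PK09}. Therefore
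\be
\B(z)\propto e^{\|z\|^2/2}\,\mathsf E\,\varpi(z+n),\qquad
\varpi(\mu):=[r(1-\chi^2)]^{-3},
\ee
where $r$ and $\chi$ are regarded as functions of $\mu$.

We have $\varpi\ge c\|\mu\|^{-3}$ everywhere, and $\varpi\le C\|\mu\|^{-3}$ in any cone $|\chi|\le\chi_2<1$. In the linear coordinates of \cite{W14}, $\varpi$ is proportional to $|A_R|^{-3/2}|A_L|^{-3/2}$ with $A_R,A_L\in\mathbb R^2$. Its integrals over unit balls are thus uniformly bounded. It follows that $\B\ge c\,e^{\|z\|^2/2}(1+\|z\|)^{-3}$ everywhere. It also follows that $\B\le Ce^{\|z\|^2/2}\|z\|^{-3}$ for large $z$ in any cone $|\chi|\le\chi_3<1$.

By the lower bound, the threshold on $\B$ is at least $c\,e^{\tau_\F^2/2}(1+\tau_\F)^{-3}$, since otherwise the false alarm probability would exceed $\alpha$. By the upper bound, a detection inside the cone then requires
\be
\label{Bcone}
\|z\|^2>\tau_\F^2-C .
\ee
For the weakest orientation, $z$ lies in the cone except with probability $O(e^{-cr^2})$. Hence $d_\B\ge d_\F-O(1)$.

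Finally, $\W\ge|z_2|^2$, so the threshold on $\W$ is at least $2L$. For the weakest orientation $\W/r^2\to\eps$ in probability. Thus $r_\W^2\ge(2L/\eps)(1-o(1))$, while $r_*^2\sim2L$. $\square$

\section{Proof of Theorem 3}

By Eq.\ \eqref{gdef}, $g$ increases strictly with $|\chi|$, and it attains its maximum $g_{\max}$ exactly at $|\chi|=1$. Its only critical values for $|\chi|<1$ are $1$ and $\eps^{-1/2}$. Also, the map \eqref{model} is a local diffeomorphism for $r>0$ and $|\chi|<1$. Our assumption on $g_p$ therefore has two consequences.

First, $\Psi$ is smooth near $g_p$, with $\Psi'(g_p)<0$. Second, $\hat g$ is a continuous function of the direction of $z$, and it is smooth with nonzero gradient near the level set $\hat g=g_p$. In pure noise this direction is uniform and independent of $\|z\|$, so $\hat g$ has a bounded density near $g_p$.

Let $\bar P$ be the law of $z$ for the population, and suppose that
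\be
g_p^2r^2=\tau^2+\Delta,
\ee
with $\Delta$ fixed and $\tau\to\infty$. The constants below do not depend on $\Delta$. We can write $\|z\|^2=(rg+N)^2+Y$, where $N$ is standard normal, $Y$ is $\chi^2$ with three degrees of freedom, and $g$, $N$, $Y$ are independent. Up to a negligible event, $\|z\|>\tau$ means $g>(\sqrt{\tau^2-Y}-N)/r$. Expanding $\Psi$ and using $\mathsf EN=0$, we find
\be
\label{pop}
\bar P(\|z\|>\tau)=\Psi(\tau/r)+O(r^{-2})=p+\frac{|\Psi'(g_p)|\,\Delta+O(1)}{2g_pr^2}.
\ee
A change of $O(r^{-2})$ in the mean detection probability thus changes $\bar r^2$ by $O(1)$.

Taking $\tau=\tau_\F$ proves the claim for $\F$. The same calculation, with one degree of freedom in $Y$ and $\tau^2=2L$, proves the claim for $\G$.

For $\B$, fix $g'$ with $g_p<g'<g_{\max}$. Signals with $g>g'$ satisfy \eqref{Bcone} except with probability $O(e^{-cr^2})$. The other signals have $|\chi|$ bounded away from $1$, so $z$ lies in a fixed cone as in Appendix A, with the same exceptional probability. The mean detection probability of $\B$ is therefore at most $\bar P(\|z\|^2>\tau_\F^2-C)+O(e^{-cr^2})$. Equation \eqref{pop} and monotonicity in $r$ (Lemma 1) give the claim.

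Next we bound the density $\bar f$ of $\bar P$ for $\|z\|\le rg_p+1$. Signals with $g>g'$ contribute $O(e^{-cr^2})$. The others form a compact immersed three-dimensional manifold dilated by $r$, so they give any unit ball a probability $O(r^{-3})$. Let $\delta(z)$ be the distance from $z$ to the set of signals of amplitude $r$. Summing the Gaussian kernel over unit balls, we get
\be
\label{dens}
\bar f(z)\le Cr^{-3}e^{-c\,\delta(z)^2}.
\ee

\emph{Lower bound.} On the ball $\|z\|\le\tau$, Eq.\ \eqref{dens} bounds the likelihood ratio by $Cr^{-3}e^{\tau^2/2}$. Any test $\xi$ of level $\alpha$ therefore satisfies
\be
\bar P(\xi)\le\bar P(\|z\|>\tau)+C\alpha r^{-3}e^{\tau^2/2}.
\ee
For $\tau^2=2L+\ln L$ the last term is $O(r^{-2})$. By Eq.\ \eqref{pop}, $\bar P(\xi)<p$ if $\Delta$ is a sufficiently negative constant. The optimal mean detection probability is nondecreasing in $r$, by Lemma 1 applied to the Neyman--Pearson test. Hence $g_p^2\bar r_*^2\ge2L+\ln L-O(1)$.

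\emph{Upper bound.} Put $X:=\tau|\hat g-g_p|$, with $\tau^2\sim2L$. In pure noise $X$ has density $O(1/\tau)$ on $[0,c\tau]$. Conditioning on the direction of $z$, we bound the false alarm probability of the test \eqref{Tdef} by
\be
CLe^{-\tau^2/2}\big(\mathsf E_0e^{-X/2}+L^{-1}\big)\le C'\sqrt L\,e^{-\tau^2/2}.
\ee
So $\tau^2=2L+\ln L+C''$ gives level $\alpha$. Lowering $\tau$ to the exact threshold only adds detections.

It remains to estimate the probability of the region
\be
\tau^2<\|z\|^2\le\tau^2+\min(X,2\ln L),
\ee
which is what the $\cT$ test loses relative to the test $\|z\|>\tau$. In this region $\|z\|=rg_p+o(1)$. Let $\mu$ be the signal nearest to $z$. Since $\|\mu\|=r\hat g(\mu)$, we have $|\hat g(\mu)-g_p|\le(1+\delta)/r$. If $\delta\le cr$ with $c$ small, the directions of $z$ and $\mu$ both lie where $\hat g$ is Lipschitz, and $|\hat g(z)-\hat g(\mu)|\le C\delta/r$. If $\delta>cr$, then $X\le C\delta$ because $\hat g$ is bounded. In both cases $X\le C(1+\delta)$, and Eq.\ \eqref{dens} gives $\bar f\le Cr^{-3}e^{-cX^2}$.

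In each direction the region has radial thickness at most $X/(2\tau)$. Its probability is therefore at most
\be
C\,\tau^3r^{-3}\,\tau^{-1}\,\mathsf E_0\big[Xe^{-cX^2}\big]=O(r^{-2}).
\ee
By Eq.\ \eqref{pop}, the mean detection probability of $\cT$ exceeds $p$ when $\Delta$ is a sufficiently large constant. Hence $g_p^2\bar r_\cT^2\le2L+\ln L+O(1)$. $\square$

\end{document}
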